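# A criterion for $H^\infty$ to be generated by compositions with finitely many analytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a finitely connected domain and let $\varphi_1,\dots,\varphi_n:\Omega\to\mathbb D$ be arbitrary analytic functions. We give necessary and sufficient conditions for every element of $H^\infty(\Omega)$ to be a finite sum of products of functions $g\circ\varphi_k$, $g\in H^\infty(\mathbb D)$. This happens exactly when these functions separate the points and the tangent vectors of the maximal ideal space. In particular, if the algebra they generate is norm dense, then it is all of $H^\infty(\Omega)$. Dritschel, Estévez and Yakubovich obtained the equality for a class of piecewise regular maps. We also remove the regularity hypotheses from their theorem on $A(\overline\Omega)$.

## 1. Introduction

### 1.1. The main results

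Let $\Omega\subset\mathbb C$ be a bounded domain whose boundary consists of finitely many disjoint Jordan curves, and let $\Phi=(\varphi_1,\dots,\varphi_n):\Omega\to\mathbb D^n$ be analytic. We ask when the algebra
$$\mathcal H_\Phi=\Big\{\sum_{j=1}^l\prod_{k=1}^n g_{jk}\circ\varphi_k:\ l\in\mathbb N,\ g_{jk}\in H^\infty(\mathbb D)\Big\}$$
equals $H^\infty(\Omega)$. No closure is taken. If $\Phi$ is continuous on $\overline\Omega$, the algebra $\mathcal A_\Phi\subset A(\overline\Omega)$ is defined in the same way, with $g_{jk}\in A(\overline{\mathbb D})$.

Dritschel, Estévez and Yakubovich [5, Theorem 1.1] proved that $\mathcal H_\Phi=H^\infty(\Omega)$ and $\mathcal A_\Phi=A(\overline\Omega)$ if $\Phi$ is injective on $\overline\Omega$, $\Phi'$ has no zeros in $\Omega$, and $\Phi$ is *admissible*. Admissibility requires a piecewise analytic boundary with angles in $(0,\pi]$, and sets $J_k$, each a finite union of closed arcs, with the following properties:

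- (a) the $J_k$ cover $\partial\Omega$;
- (b) $|\varphi_k|=1$ on $J_k$;
- (c), (d) $\varphi_k$ continues, with Hölder derivative, to a larger domain containing certain sectors at the ends of $J_k$;
- (e) $\varphi_k'\ne0$ on $J_k$;
- (f) $\varphi_k(\xi)\ne\varphi_k(\xi')$ for distinct $\xi\in J_k$ and $\xi'\in\partial\Omega$.

We characterize the equality $\mathcal H_\Phi=H^\infty(\Omega)$ with no assumption on $\Phi$, not even continuity. The conditions in our theorems are conformally invariant by Koebe's distortion theorem, so we take $\Omega$ to be bounded by circles. Boundary values are nontangential limits.

Let $\mathfrak M$ be the maximal ideal space of $H^\infty(\Omega)$, let $\omega_z$ be harmonic measure, and put
$$\delta(z)=\operatorname{dist}(z,\partial\Omega),\qquad d(z,w)=\min\{1,|z-w|/\delta(z)\}.$$
Interpolating sequences are those for $H^\infty$, and they may be finite.

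**Definition.** A *chart* for $\Phi$ is a pair $(E,\psi)$, where $E\subset\partial\Omega$ is a Borel set, $\psi$ is one of the $\varphi_k$, and the boundary function of $\psi$ is defined, unimodular and injective on $E$. The *harmonic measure* of the chart is $u(z)=\omega_z(E)$. An *atlas* is a finite family of charts whose sets cover almost all of $\partial\Omega$.

**Theorem 1.1.** *For every analytic map $\Phi:\Omega\to\mathbb D^n$, the following are equivalent.*

*(i) $\mathcal H_\Phi=H^\infty(\Omega)$.*

*(ii) $\mathcal H_\Phi$ is norm dense in $H^\infty(\Omega)$.*

*(iii) $\mathcal H_\Phi$ separates the points of $\mathfrak M$, and for each interpolating sequence $Z$ there are $a_1,\dots,a_r\in\mathcal H_\Phi$ with $\inf_{z\in Z}\delta(z)\max_i|a_i'(z)|>0$.*

*(iv) There are an atlas $(E_j,\psi_j)_{j=1}^m$ with harmonic measures $u_j$, functions $a_1,\dots,a_r\in\mathcal H_\Phi$ and $c>0$ such that, for each $j$,*
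$$\max_i|a_i(z)-a_i(w)|\ge c\,d(z,w)\quad\text{whenever }\psi_j(z)=\psi_j(w)\text{ and }u_j(z)\ge\tfrac1{2m}.\tag{1.1}$$

*(v) There are finitely many functions $b_i\in\mathcal H_\Phi$, indices $k_i$ and bounded linear operators $L_i:H^\infty(\Omega)\to H^\infty(\mathbb D)$ such that*
$$f=\sum_i b_i\cdot(L_if)\circ\varphi_{k_i},\qquad f\in H^\infty(\Omega).$$

Condition (iii) is the hypothesis "$\Phi$ is injective and $\Phi'\neq0$", imposed on $\mathfrak M$ in place of $\overline\Omega$. In this form it needs no admissibility to accompany it. Condition (iv) involves only points of $\Omega$ and its boundary. It shows that measurable versions of (a), (b) and the injectivity on $J_k$ are necessary.

By von Neumann's inequality, (v) also gives a bounded linear operator extending $H^\infty$ functions from the curve $\Phi(\Omega)$ to the Schur–Agler algebra of $\mathbb D^n$.

For continuous functions we prove the following theorem. Its boundary hypothesis is weaker than (a), (b) and (f) together.

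**Theorem 1.2.** *Let $\Phi$ be continuous and injective on $\overline\Omega$. Suppose that $\partial\Omega$ is a finite union of closed arcs meeting only at endpoints, and that each of these arcs $I$ has the following property. Some component $\psi$ of $\Phi$ is unimodular on $I$, and $\psi(\xi)\ne\psi(\xi')$ whenever $\xi\in I$ and $\xi'\in\partial\Omega$ are distinct and sufficiently close to the same endpoint of $I$. Then $\mathcal A_\Phi=A(\overline\Omega)$ if and only if $\mathcal H_\Phi=H^\infty(\Omega)$.*

We do not obtain a criterion for $\mathcal A_\Phi=A(\overline\Omega)$ that covers every continuous $\Phi$. The two theorems have the following easily checked consequence.

**Corollary 1.3.** *Let $\Phi$ be continuous and injective on $\overline\Omega$, with $\Phi'\ne0$ in $\Omega$. Let $J_1,\dots,J_n$ be closed sets covering $\partial\Omega$. Suppose that $|\varphi_k|=1$ on $J_k$, and that each point of $J_k$ has a neighborhood in $\overline\Omega$ on which $\varphi_k$ is injective. Then $\mathcal H_\Phi=H^\infty(\Omega)$. If the $J_k$ are finite unions of arcs, then also $\mathcal A_\Phi=A(\overline\Omega)$.*

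For admissible maps the local injectivity follows from (c) and (e), so the corollary contains [5, Theorem 1.1]. It also allows cusps and nonrectifiable boundaries. If $\partial\Omega$ is smooth, then by Hopf's lemma its first assertion applies to every proper immersion $\Phi$ that is injective and of class $C^1$ on $\overline\Omega$.

On the other hand, (c)–(e) cannot simply be deleted from the theorem of [5]. A counterexample is given in Section 7.

Theorem 1.1 rests on two results about charts. The first produces them.

**Theorem 1.4.** *If $\mathcal H_\Phi$ separates the points of $\mathfrak M$, then $\Phi$ has an atlas.*

The second describes how a chart acts on $\mathfrak M$, and needs some terminology.

- A point $x\in\mathfrak M$ is *nontrivial* if it lies in the closure of an interpolating sequence, and *trivial* otherwise.
- A subset of $\Omega$ is called a *neighborhood* of $x$ if it contains the trace on $\Omega$ of a neighborhood of $x$ in $\mathfrak M$.
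- The *basic* neighborhoods of $x$ are the sets $\{z\in\Omega:\max_{i\le r}|a_i(z)|<\varepsilon\}$, where $a_i\in H^\infty(\Omega)$ and $a_i(x)=0$.

The same terms are used for $\mathbb D$. We write $\hat\psi$ for the continuous map of maximal ideal spaces induced by $\psi$. Finally, put $\tau_w(\xi)=(\xi-w)/(1-\bar w\xi)$ and $\rho(\xi,w)=|\tau_w(\xi)|$.

**Theorem 1.5.** *Let $(E,\psi)$ be a chart with harmonic measure $u$, and let $t>0$.*

*(1) Every interpolating sequence in $\{u\ge t\}$ splits into finitely many parts, each of which $\psi$ maps injectively onto an interpolating sequence in $\mathbb D$.*

*(2) No locally uniform limit of the maps $\psi_z(\lambda)=\tau_{\psi(z)}\big(\psi(z+\delta(z)\lambda)\big)$, $\lambda\in\mathbb D$, with $u(z)\ge t$, is constant.*

*(3) If $x$ is trivial and $u(x)>0$, then $x$ has arbitrarily small open neighborhoods which $\psi$ maps biholomorphically onto basic neighborhoods of $\hat\psi(x)$.*

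### 1.2. Earlier work on algebra generation, and the sources of the methods

Closed algebras generated by finitely many analytic functions were studied by Wermer [15] and Bishop [3], and later by Stessin and Thomas [13], among others. The closest work on the nonclosed algebras $\mathcal H_\Phi$ and $\mathcal A_\Phi$ is [5]. Its sequel [6] gives applications to complete $K$-spectral sets.

The proof in [5] builds on the separation of singularities of Havin, Nersessian and Ortega-Cerdà [9]. It shows that the sums $\sum_k g_k\circ\varphi_k$ already fill a subspace of finite codimension. We do not use Fredholm theory. Instead we localize on $\mathfrak M$ by a variant of Allan's local principle [2].

The facts about $\mathfrak M$ that we need are due to Carleson, Hoffman [10] and Suárez [14]. The $\bar\partial$ arguments of Section 3 follow Brudnyi [4]; they are included because we need them with linear operators. The use of random averages in Section 4 is in the spirit of Elton's theorem on $\ell^1$ subsequences [7].

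### 1.3. Plan of the paper

Section 2 deduces Theorem 1.1 from Theorems 1.4 and 1.5, using a lemma proved in Section 3. Those two theorems are proved in Sections 4 and 5. Section 6 treats Theorem 1.2 and Corollary 1.3, and Section 7 contains the example.

## 2. The proof of Theorem 1.1 (assuming Theorems 1.4 and 1.5)

Write $\Omega=\bigcap D_i$, where the $D_i$ are discs on the sphere. Every $f\in H^\infty(\Omega)$ is the sum of a function in $H^\infty(D_i)$ and a function analytic near $\partial D_i$. Hence, near $\partial D_i$, the space $\mathfrak M$ is identified with the maximal ideal space of $H^\infty(D_i)$. The following facts therefore pass from the disc to $\Omega$.

Put $\Delta(z,\eta)=\{w:|w-z|<\eta\delta(z)\}$ and $\Delta(Z,\eta)=\bigcup_{z\in Z}\Delta(z,\eta)$.

**(M1)** $\Omega$ is dense in $\mathfrak M$, and bounded harmonic functions extend continuously to $\mathfrak M$. See [8, Chapters V and VIII].

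**(M2)** Let $Z$ be interpolating. Then the following hold [8, Chapters VII and X].

- There are $f_z\in H^\infty(\Omega)$, $z\in Z$, with $f_z(z)=1$, $f_z=0$ on $Z\setminus\{z\}$, and $\sum_z|f_z|$ bounded. In the disc, the bound depends only on the interpolation constant.
- There is $B\in H^\infty(\Omega)$ vanishing on $Z$ with $|B(w)|\ge c\inf_{z\in Z}d(z,w)$. Hence $\inf_Z\delta|B'|>0$, and each $\Delta(Z,\eta)$ is a neighborhood of every point in the closure of $Z$.
- For small $\eta$ the discs $\Delta(z,\eta)$ are disjoint, and any choice of one point from each is interpolating.

**(M3)** The trivial points form a compact, totally disconnected set [14]. Each of them is a one-point Gleason part, and none lies in the closure of a Stolz angle [10].

We also use two elementary estimates. The Schwarz lemma gives $|f(z)-f(w)|\le2\|f\|\,d(z,w)$. If $a\in H^\infty(\Omega)$ and $\delta|a'|\ge c$ on $Z$, then Cauchy's estimates give, for small $\eta$,
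$$|a(w)-a(w')|\ge\frac{c\,|w-w'|}{2\delta(z)},\qquad w,w'\in\Delta(z,\eta),\ z\in Z.\tag{2.1}$$

The next lemma is proved in Section 3.

**Lemma 2.1.** *Let $a_1,\dots,a_r\in H^\infty(\Omega)$ and $O_\varepsilon=\{z\in\Omega:\max_i|a_i(z)|<\varepsilon\}$.*

*(1) Every $F\in H^\infty(O_\varepsilon)$ has the form $f+\sum a_iF_i$ on $O_{\varepsilon/2}$, where $f\in H^\infty(\Omega)$ and $F_i\in H^\infty(O_{\varepsilon/2})$ depend linearly and boundedly on $F$.*

*(2) If $f\in H^\infty(\Omega)$ and $f=\sum a_iF_i$ on $O_\varepsilon$ with $F_i\in H^\infty(O_\varepsilon)$, then $f=\sum a_if_i$ on $\Omega$, where the $f_i\in H^\infty(\Omega)$ depend linearly and boundedly on $(f,F_1,\dots,F_r)$.*

Here is the local principle. We write $M_a$ for multiplication by $a$.

**Lemma 2.2.** *Let $Y$ be a Banach module over a commutative unital Banach algebra $H$, and let $R$ be a unital subalgebra of $H$. Let $\mathcal J$ be a proper right ideal of $\mathcal L(Y)$ with $M_a\mathcal J\subset\mathcal J$ for all $a\in R$. Then there are a closed proper right ideal $\mathcal J'\supset\mathcal J$ and a character $x$ of $H$ such that $M_a\in\mathcal J'$ whenever $a\in R$ and $a(x)=0$.*

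*Proof.* By Zorn's lemma, $\mathcal J$ lies in a right ideal $\mathcal J'$ that is maximal among the proper right ideals invariant under all $M_a$, $a\in R$. The closure of a proper right ideal is proper, so $\mathcal J'$ is closed.

Let $a\in R$, and let $\lambda_a$ belong to the spectrum of left multiplication by $M_a$ on the nonzero Banach space $\mathcal L(Y)/\mathcal J'$. The kernel and range of left multiplication by $M_{a-\lambda_a}$ are invariant under $R$ on the left and under $\mathcal L(Y)$ on the right. By maximality, each is zero or the whole quotient. The map is not bijective, so it is zero. Thus $M_{a-\lambda_a}\in\mathcal J'$.

The set $\{h\in H:M_h\in\mathcal J'\}$ is a proper ideal of $H$, so some character $x$ annihilates it. Then $\lambda_a=a(x)$ for all $a\in R$. ∎

*Proof of Theorem 1.1.* The implications (v)⇒(i)⇒(ii) are clear. If (ii) holds, then $\mathcal H_\Phi$ separates the points of $\mathfrak M$. Approximating the function $B$ of (M2) and using Cauchy's estimate gives the rest of (iii).

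For the other implications we use the following notion. Suppose that $x$ is nontrivial and that $u(x)>0$ for a chart $(E,\psi)$. By Theorem 1.5(1), $x$ is in the closure of an interpolating sequence $Z\subset\{u\ge u(x)/2\}$ which $\psi$ maps injectively onto an interpolating sequence. Call such a $Z$ *adapted* to $x$. Its intersection with any neighborhood of $x$ is adapted, and so is one piece of any finite partition of it.

**(iii)⇒(v).** Let $\mathcal J\subset\mathcal L(H^\infty(\Omega))$ consist of the finite sums of operators $f\mapsto b\cdot(Lf)\circ\varphi_k$, where $b\in\mathcal H_\Phi$ and $L:H^\infty(\Omega)\to H^\infty(\mathbb D)$ is bounded and linear. This is a right ideal, invariant under left multiplication by $\mathcal H_\Phi$. Suppose that it does not contain the identity. Take $\mathcal J'$ and $x\in\mathfrak M$ from Lemma 2.2, with $R=\mathcal H_\Phi$. By Theorem 1.4 there is a chart $(E,\psi)$ with $u(x)>0$.

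We claim that on some open neighborhood $O$ of $x$,
$$f=(Lf)\circ\psi+\sum_{i=1}^ra_i\,G_if,\qquad f\in H^\infty(\Omega),\tag{2.2}$$
where $a_i\in\mathcal H_\Phi$, $a_i(x)=0$, and $L$, $G_i$ are bounded linear operators into $H^\infty(\mathbb D)$ and $H^\infty(O)$ respectively.

If $x$ is trivial, Theorem 1.5(3) provides an inverse of $\psi$ on a basic neighborhood $\{\max|g_i|<\varepsilon\}$ of $\hat\psi(x)$. Apply Lemma 2.1(1) in $\mathbb D$ to $f\circ\psi^{-1}$, and compose with $\psi$. This gives (2.2) with $a_i=g_i\circ\psi$.

If $x$ is nontrivial, (iii) gives an adapted sequence $Z$ and a function $a\in\mathcal H_\Phi$ with $\inf_Z\delta|a'|>0$. Subtract a constant so that $a(x)=0$. Fix a small $\eta$, and then shrink $Z$ so that $\sup_Z|a|$ is much smaller than $\eta$. By (2.1) and Rouché's theorem, $a$ has a zero $z'$ in each $\Delta(z,\eta)$.

Since $\rho(\psi(z'),\psi(z))<\eta$, the points $\psi(z')$ form an interpolating sequence. By (M2) there is a bounded linear $L$ with $(Lf)(\psi(z'))=f(z')$ for all $z\in Z$. By (2.1), the function $(f-(Lf)\circ\psi)/a$ is bounded by $C\|f\|$ on $O=\Delta(Z,\eta)$. This proves the claim.

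Since $\mathcal H_\Phi$ separates the points of the compact space $\mathfrak M$, we may add to the $a_i$ finitely many elements of $\mathcal H_\Phi$ vanishing at $x$, so that $O_\varepsilon\subset O$ for some $\varepsilon$. Lemma 2.1(2), applied to $f-(Lf)\circ\psi$, now gives (2.2) with $O=\Omega$. Hence the identity belongs to $\mathcal J'$, a contradiction.

**(i)⇒(iv).** Take an atlas from Theorem 1.4, and fix one of its charts $(E,\psi)$. Let $X$ be the closure in $\mathfrak M^2$ of the set of pairs $z\ne w$ with $\psi(z)=\psi(w)$ and $u(z)\ge1/(2m)$. By compactness, it suffices to find for each $(x,x')\in X$ one function $a\in H^\infty(\Omega)$ with $|a(z)-a(w)|\ge c\,d(z,w)$ for all such pairs near $(x,x')$.

If $x\ne x'$, take any $a$ with $a(x)\neq a(x')$. If $x=x'$, then $x$ is nontrivial by Theorem 1.5(3). Let $Z$ be adapted to $x$. For small $\eta$ the images under $\psi$ of the discs $\Delta(z,\eta)$, $z\in Z$, are disjoint. So both points of a pair near $(x,x)$ lie in the same disc. By (2.1), the function $B$ of (M2) has the required property.

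**(iv)⇒(iii).** Let $x\in\mathfrak M$, and choose a chart $(E,\psi)$ of the atlas with $u(x)\ge1/m$. Then $\psi$ maps every neighborhood of $x$ onto a neighborhood of $\hat\psi(x)$. For trivial $x$ this follows from Theorem 1.5(3). For nontrivial $x$, the neighborhood contains some $\Delta(Z,\eta)$ with $Z$ adapted. By Theorem 1.5(2) and Hurwitz's theorem, its image contains pseudohyperbolic discs of a fixed radius about all points of $\psi(Z)$, and (M2) applies.

Suppose that $x'\neq x$ agrees with $x$ on $\mathcal H_\Phi$, so that $\hat\psi(x')=\hat\psi(x)$. By the preceding paragraph, there are points $z$ and $w$, arbitrarily close to $x$ and $x'$ respectively, with $\psi(z)=\psi(w)$. By (1.1), $d(z,w)\to0$. Hence $f(x)=f(x')$ for all $f\in H^\infty(\Omega)$, which is impossible.

Next we show that, for each chart of the atlas,
$$\inf_{u(z)\ge1/m}\Big(|\psi_z'(0)|+\delta(z)\max_i|a_i'(z)|\Big)>0.\tag{2.3}$$
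Suppose that this expression tends to zero along a sequence $z_l$. Theorem 1.5(2) and Hurwitz's theorem give critical points $z_l'$ of $\psi$ with $d(z_l,z_l')\to0$. For large $l$ we have $u(z_l')>1/(2m)$. There are pairs of distinct points with equal images arbitrarily close to $z_l'$, so (1.1) gives $\delta(z_l')\max_i|a_i'(z_l')|\ge c$. By Cauchy's estimates, this contradicts the choice of $z_l$.

Finally, split a given interpolating sequence into finitely many parts $Z$, each lying in $\{u\ge1/m\}$ for some chart and mapped injectively onto an interpolating sequence $\psi(Z)$. If $B$ is the Blaschke product of $\psi(Z)$, then $\delta(z)|(B\circ\psi)'(z)|\ge c|\psi_z'(0)|$ on $Z$. Together with (2.3), this gives (iii). ∎

## 3. Some lemmas about the $\bar\partial$ equation

**Lemma 3.1.** *Suppose that the closure of a Borel set $\Gamma\subset\Omega$ in $\mathfrak M$ contains no trivial point. There is a linear operator $S$ taking each measurable $h$ that vanishes off $\Gamma$ and satisfies $\|\delta h\|_\infty<\infty$ to a continuous function $Sh$ with*
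$$\bar\partial Sh=h,\qquad\|Sh\|_\infty\le C\|\delta h\|_\infty.$$
*If $\Omega=\mathbb D$ and $\Gamma$ accumulates on $\mathbb T$ only at $1$, then $Sh$ can be taken continuous on $\overline{\mathbb D}\setminus\{1\}$.*

*Proof.* By (M2) and compactness, $\Gamma$ is covered by finitely many sets $\Delta(Z,\eta)$, where $Z$ is interpolating and $\eta$ is so small that the discs are disjoint and $|f_z|\ge1/2$ on $\Delta(z,\eta)$. After splitting $h$, we may assume that there is one such set. Put
$$Sh(w)=\sum_{z\in Z}\frac{f_z(w)}\pi\int_{\Delta(z,\eta)}\frac{h(\xi)\,dA(\xi)}{f_z(\xi)(w-\xi)}.$$
Each integral is continuous on $\mathbb C$ and bounded by $C\|\delta h\|_\infty$. The series $\sum|f_z|$ converges locally uniformly by the mean value inequality. This proves the first assertion.

For the second, discard the discs that miss $\Gamma$, so that $Z$ accumulates only at $1$. Take the $f_z$ given by Jones's explicit formula [11]. Their bound depends only on the interpolation constant, they are continuous on $\overline{\mathbb D}\setminus\{1\}$, and $\sum|f_z|$ converges uniformly on compact subsets of that set. ∎

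**Lemma 3.2.** *Let $V_0,\dots,V_r$ be an open cover of $\mathfrak M$. There is a smooth partition of unity $\chi_0,\dots,\chi_r$ on $\Omega$ such that $\operatorname{supp}\chi_i\subset V_i$, $\delta|\nabla\chi_i|$ is bounded, and all $\nabla\chi_i$ vanish off a set $\Gamma$ as in Lemma 3.1.*

*Proof.* By (M3), the trivial points split into disjoint compact sets $T_i\subset V_i$. Replace $V_i$ by $V_i\setminus\bigcup_{j\ne i}T_j$. Let $(\kappa_i)$ be a continuous partition of unity on $\mathfrak M$ subordinate to this new cover.

Put $\epsilon=1/(4r+4)$. By the Stone–Weierstrass theorem there are real functions $p_i$, polynomial in elements of $H^\infty(\Omega)$ and their conjugates, with $|p_i-\kappa_i|<\epsilon$. Note that $\delta|\nabla p_i|$ is bounded. Let $\vartheta$ be smooth and nondecreasing, with zero set $(-\infty,\epsilon]$. The lemma holds with
$$\chi_i=\frac{\vartheta(p_i)}{\sum_j\vartheta(p_j)},\qquad \Gamma=\Omega\cap\bigcup_{i\ne j}(\operatorname{supp}\kappa_i\cap\operatorname{supp}\kappa_j).\qquad∎$$

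*Proof of Lemma 2.1.* Apply Lemma 3.2 to the sets $V_0=\{\max|a_i|<\varepsilon\}$ and $V_i=\{|a_i|>\varepsilon/2\}$ in $\mathfrak M$. Then $\chi_0=1$ on $O_{\varepsilon/2}$. Off $O_{\varepsilon/2}$, the functions $\gamma_i=\bar a_i/\sum_j|a_j|^2$ are bounded and satisfy $\sum a_i\gamma_i=1$.

For (1), take $F_i=S(\gamma_iF\bar\partial\chi_0)$ and $f=\chi_0F-\sum a_iF_i$. Then $\bar\partial f=0$ on $\Omega$, and the $F_i$ are analytic on $O_{\varepsilon/2}$.

For (2), put $\phi_i=\chi_0F_i+\chi_if/a_i$. Then $\sum a_i\phi_i=f$, so $\sum a_i\bar\partial\phi_i=0$. Also $\bar\partial\phi_i$ vanishes on $O_{\varepsilon/2}$ and off $\Gamma$. The usual Koszul correction
$$f_i=\phi_i-\sum_ja_j\,S(\gamma_j\bar\partial\phi_i-\gamma_i\bar\partial\phi_j)$$
gives bounded analytic functions, and $\sum a_if_i=f$ by antisymmetry. ∎

## 4. Proof of Theorem 1.4

In this section $\mathcal H_\Phi$ separates the points of $\mathfrak M$. Let $\mu$ be normalized arc length on $\mathbb T$, and let $P_w$ be the Poisson kernel of $w\in\mathbb D$. We begin with a discrete version of the theorem.

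**Lemma 4.1.** *Every interpolating sequence $Z\subset\Omega$ has a partition $Z_1,\dots,Z_n$ such that, for some $C$,*
$$\sum_{z\in Z_k}\big(1-\rho(\varphi_k(z),w)\big)\le C,\qquad w\in\mathbb D,\ k=1,\dots,n.\tag{4.1}$$

*Proof.* Let $\sigma\in\{\pm1\}^Z$. The sets $\{\sigma=1\}$ and $\{\sigma=-1\}$ have disjoint closures in $\mathfrak M$. By compactness there are $g_1,\dots,g_L$ in the unit ball of $H^\infty(\mathbb D)$ such that $\mathbf g=(g_l\circ\varphi_k)_{l,k}$ maps these closures to disjoint subsets of $\overline{\mathbb D}^{Ln}$. Hence there is a real polynomial $Q$ on $\mathbb C^{Ln}=\mathbb R^{2Ln}$, with rational coefficients, such that
$$\sigma(z)Q(\mathbf g(z))\ge1,\qquad z\in Z.\tag{4.2}$$

For fixed $(L,Q)$, the set of $\sigma$ for which such a $\mathbf g$ exists is closed, by Montel's theorem. By Baire's theorem, one of these countably many sets contains a cylinder. Removing finitely many points of $Z$ does not affect the conclusion, so we may assume that one pair $(L,Q)$ works for every $\sigma$. Let $\Lambda$ be a Lipschitz constant for $Q$ on $\overline{\mathbb D}^{Ln}$.

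Let $(p_z)$ be a finitely supported probability vector on $Z$. Choose one $\mathbf g$ for each sign pattern on its support. On this finite index set define
$$X_{\mathbf g}=\sum_zp_z\gamma_zQ(\mathbf g(z)),\qquad Y_{\mathbf g}=\Lambda\operatorname{Re}\sum_{z,l,k}p_z\gamma_{zlk}\,g_l(\varphi_k(z)).$$
Here the $\gamma_z$, and the real and imaginary parts of the $\gamma_{zlk}$, are independent standard Gaussian variables.

The Sudakov–Fernique inequality [1, Theorem 2.2.3] states that centered Gaussian processes with $\mathbb E|X_{\mathbf g}-X_{\mathbf g'}|^2\le\mathbb E|Y_{\mathbf g}-Y_{\mathbf g'}|^2$ satisfy $\mathbb E\max X\le\mathbb E\max Y$. Its hypothesis holds by the choice of $\Lambda$. Using (4.2) and the Poisson formula for the $g_l$, we get
$$\begin{aligned}\sqrt{2/\pi}\le\mathbb E\max X&\le\Lambda\sum_{l,k}\mathbb E\int\Big|\sum_zp_z\gamma_{zlk}P_{\varphi_k(z)}\Big|\,d\mu\\&\le\sqrt2\,\Lambda L\sum_k\int\Big(\sum_zp_z^2P_{\varphi_k(z)}^2\Big)^{1/2}d\mu\\&\le\sqrt2\,\Lambda L\sum_k\Big(\int\max_zp_zP_{\varphi_k(z)}\,d\mu\Big)^{1/2}.\end{aligned}$$
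The last step uses Cauchy–Schwarz and $\int\sum_zp_zP_{\varphi_k(z)}\,d\mu=1$. Thus there is $c>0$, independent of $(p_z)$, such that
$$\sum_k\int\max_zp_zP_{\varphi_k(z)}\,d\mu\ge c.\tag{4.3}$$

Let $\Theta$ be the set of families $(\theta_{zk})$ of nonnegative functions in $L^\infty(\mathbb T)$ with $\sum_z\theta_{zk}\le1$ for each $k$. It is convex and weak* compact. Put $\ell_z(\theta)=\sum_k\int\theta_{zk}P_{\varphi_k(z)}\,d\mu$. Then (4.3) says that $\max_\Theta\sum p_z\ell_z\ge c$ for every $(p_z)$. By the minimax theorem on finite subsets of $Z$, and by compactness, some $\theta\in\Theta$ satisfies $\ell_z(\theta)\ge c$ for all $z$.

Assign each $z$ to a set $Z_k$ for which $\int\theta_{zk}P_{\varphi_k(z)}\,d\mu\ge c/n$. Harnack's inequality gives
$$\int\theta_{zk}P_w\,d\mu\ge\frac c{2n}\big(1-\rho(\varphi_k(z),w)\big).$$
Summing over $z\in Z_k$ proves (4.1). ∎

*Proof of Theorem 1.4.* We treat one boundary circle at a time. After a Möbius transformation it is $\mathbb T$, and $\Omega\subset\mathbb D$.

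Apply the Julia–Carathéodory theorem in small discs tangent to $\mathbb T$. It shows that the nontangential limit
$$D_{k,w}(\zeta)=\lim_{z\to\zeta}\frac{1-\rho(\varphi_k(z),w)}{1-|z|}\in(0,\infty]$$
exists at every $\zeta\in\mathbb T$. If $D_{k,0}(\zeta)<\infty$, then $\varphi_k$ and $\varphi_k'$ have nontangential limits at $\zeta$, $|\varphi_k(\zeta)|=1$, and
$$D_{k,w}(\zeta)=P_w(\varphi_k(\zeta))\,|\varphi_k'(\zeta)|.$$

For an arc $I$, let $v(I)\in[0,\infty]$ be the infimum of the constants $C$ for which there are measurable $t_k:I\to[0,1]$ with
$$\sum_kt_k=1,\qquad\int_It_kD_{k,w}\,d\mu\le C\quad\text{for all }k,w.\tag{4.4}$$
The function $v$ is monotone and finitely subadditive. The integrals in (4.4) are weak* lower semicontinuous in $t_k$, as one sees by truncating $D_{k,w}$. Hence $v(\bigcup I_l)=\sup v(I_l)$ for increasing sequences of arcs.

*Step 1: $v(\mathbb T)<\infty$.* With each dyadic arc of measure $2^{-N}$ contained in $I$, associate the point of modulus $1-2^{-N}$ on the radius through its center. Let $Z^N(I)$ be the set of these points. Let $z_N(\zeta)$ be the point associated with the arc containing $\zeta$.

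Suppose that for infinitely many $N$ the set $Z^N(I)$ has a partition satisfying (4.1) with a given constant $C$. Let $t_k^N$ be the indicator of the union of the arcs belonging to the $k$th part. Then (4.1) reads
$$\int_It_k^N\,\frac{1-\rho(\varphi_k(z_N(\zeta)),w)}{1-|z_N(\zeta)|}\,d\mu(\zeta)\le C.$$
The points $z_N(\zeta)$ tend to $\zeta$ nontangentially. Pass to weak* limits of the $t_k^N$, first truncating the quotient. This gives (4.4), so $v(I)\le C$.

Now assume that $v(\mathbb T)=\infty$. By bisection, there is a point $\zeta$ such that all arcs ending at $\zeta$ from one side have $v=\infty$. By continuity under increasing unions, there are disjoint arcs $I_l$ with $v(I_l)>l$. Choose $N_1<N_2<\cdots$ so that $Z^{N_l}(I_l)$ lies in $\Omega$ and has no partition satisfying (4.1) with $C=l$.

The union of these sets is separated. It satisfies Carleson's condition because the associated dyadic arcs are disjoint. So it is interpolating, which contradicts Lemma 4.1.

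*Step 2: bounded multiplicity.* Take Borel functions $t_k$ satisfying (4.4) on $\mathbb T$. The sets $J_k=\{t_k\ge1/n,\ D_{k,0}<\infty\}$ cover almost all of $\mathbb T$. Fix $k$, and let $\nu$ be the image under $\varphi_k$ of the measure $1_{J_k}|\varphi_k'|\,d\mu$. Its Poisson integral is at most $nC$, so $\nu\le nC\mu$.

Partition $J_k$ into countably many Borel sets $F$ with the following property. For some $s,h>0$ depending on $F$, we have $\operatorname{diam}F<h/10$, $|\varphi_k'|\ge s$ on $F$, and $|\varphi_k'|\le4s$ in the right-angled Stolz angle of height $h$ at each point of $F$.

Joining two points of $F$ through their Stolz angles shows that $\varphi_k|F$ is Lipschitz with constant $C_0s$, where $C_0$ is absolute. The Banach indicatrix inequality then gives, for Borel sets $A\subset\mathbb T$,
$$\int_A\#\big(F\cap\varphi_k^{-1}(\alpha)\big)\,d\mu(\alpha)\le C_0s\,\mu\big(F\cap\varphi_k^{-1}(A)\big).$$
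The sum of the right-hand sides over all $F$ is at most $C_0\nu(A)$. Thus $\#(J_k\cap\varphi_k^{-1}(\alpha))\le C_0nC$ outside a Borel null set.

The preimage of this null set in $J_k$ is null, because $\nu\le nC\mu$ and $\varphi_k'\ne0$ on $J_k$. Remove it. Now $\varphi_k$ has bounded multiplicity on $J_k$. By the Lusin–Novikov theorem [12, Theorem 18.10], $J_k$ is a finite union of Borel sets on which $\varphi_k$ is injective. These sets give the atlas. ∎

## 5. Proof of Theorem 1.5

The chart enters only through the following form of Löwner's lemma.

**Lemma 5.1.** *Let $\theta_i\ge0$ be finitely or countably many Borel functions on $\partial\Omega$ with $\sum\theta_i\le A$. There are nonnegative harmonic functions $v_i$ on $\mathbb D$ with $\sum v_i\le A$ and*
$$v_i(\psi(z))\ge\int_E\theta_i\,d\omega_z,\qquad z\in\Omega.$$

*Proof.* Let $\theta\geq0$ be continuous on $\mathbb T$. Its Poisson integral composed with $\psi$ is a nonnegative bounded harmonic function, with boundary values $\theta\circ\psi$ on $E$. So the image of $\omega_z|_E$ under $\psi$ is at most $P_{\psi(z)}\mu$.

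The set $\psi(E)$ and the map $(\psi|_E)^{-1}$ are Borel [12, Theorem 15.1]. Let $v_i$ be the Poisson integral of $\theta_i\circ(\psi|_E)^{-1}$, extended by zero off $\psi(E)$. ∎

*Proof of Theorem 1.5(1).* Let $Z\subset\{u\ge t\}$, and let $f_z\in H^\infty(\Omega)$ satisfy $f_z(z)=1$ and $\sum|f_z|\le A$. By subharmonicity, $\int_E\log|f_z|\,d\omega_z\ge-\log A$. Jensen's inequality then gives $\int_E|f_z|\,d\omega_z\ge tA^{-1/t}$.

Apply Lemma 5.1 to $\theta_z=|f_z|$, and then Harnack's inequality to each $v_z$. We obtain
$$\sum_{z\in Z}\big(1-\rho(\psi(z),w)\big)\le2A^{1+1/t}/t,\qquad w\in\mathbb D.\tag{5.1}$$
This is Carleson's condition for the family $(\psi(z))_{z\in Z}$. That family is therefore a finite union of interpolating sequences. ∎

*Proof of Theorem 1.5(2).* Suppose that $u(z_l)\ge t$ and $\psi_{z_l}\to0$. Since $u\not\equiv0$, the function $\psi$ is not constant, so $z_l$ tends to the boundary. We may assume that $\Omega\subset\mathbb D$ and $|z_l|\to1$. By Vitali's theorem, $\rho(\psi(z),\psi(z_l))\to0$ uniformly on $\{\rho(z,z_l)\le r\}$, for every $r<1$.

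Fix $p$ and take $l$ large. By the maximum principle, each circle $\{\rho(z,z_l)=1-2^{-i}\}$, $1\le i\le p$, contains a point where $u\ge t$. The interpolation constant of these $p$ points in $\mathbb D$ is bounded by an absolute constant. So (5.1), with $w=\psi(z_l)$ and $l\to\infty$, bounds $p$ in terms of $t$ alone. This is a contradiction, since $p$ was arbitrary. ∎

**Lemma 5.2.** *The map $\psi:\{z\in\Omega:u(z)\ge t\}\to\mathbb D$ is proper. Its fibers have uniformly bounded cardinality, counting multiplicity.*

*Proof.* A sequence tending to $\partial\Omega$ has an infinite interpolating subsequence, so (5.1) gives properness.

By part (2) and Hurwitz's theorem, the number of roots of $\psi=\psi(z)$ in $\Delta(z,1/2)$ is bounded uniformly over $\{u\ge t\}$. Suppose that the fibers were arbitrarily large. Then, for any $p$, some fiber would contain $p$ points near one boundary circle, say $\mathbb T$, with mutual $\rho$-distances as close to $1$ as we please. Their interpolation constant would be bounded by an absolute constant. For large $p$ this contradicts (5.1). ∎

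*Proof of Theorem 1.5(3).* Put $y=\hat\psi(x)$ and $t=u(x)/2$.

*Step 1: $x$ is isolated in $\hat\psi^{-1}(y)$.* Suppose not. Fix an integer $p>1/t$ and a small $\epsilon>0$. Since $\{x\}$ is a Gleason part, we can choose successively points $x_1,\dots,x_p\in\hat\psi^{-1}(y)\setminus\{x\}$ and harmonic functions $0\le h_i\le1$ such that
$$u(x_i)>t,\qquad h_j(x_i)<\epsilon\ \ (j<i),\qquad h_i(x_i)>1-\epsilon,\qquad h_i(x)<\epsilon.$$

The boundary functions $\theta_i=h_i\prod_{j<i}(1-h_j)$ satisfy $\sum\theta_i\le1$. Lemma 5.1 gives functions $v_i$ with $\sum v_i\le1$ and
$$v_i\circ\psi\ge u-(1-h_i)-\sum_{j<i}h_j.$$
By (M1) this inequality persists at $x_i$, so $v_i(y)\ge t-p\epsilon$. Summing gives $1\ge p(t-p\epsilon)$, which is false for small $\epsilon$.

*Step 2: a finite branched covering.* Choose an open set $N\subset\mathfrak M$ containing $x$, with $\overline N\subset\{u>t\}$ and $\overline N\cap\hat\psi^{-1}(y)=\{x\}$. For a basic neighborhood $W$ of $y$ that misses $\hat\psi(\partial N)$, put
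$$O_W=\{z\in\Omega\cap N:\psi(z)\in W\}.$$
By compactness, the sets $O_W$ form a base of neighborhoods of $x$. By Lemma 5.2, the map $\psi:O_W\to W$ is proper, and its valence is at most a fixed integer $e$.

The components of $W$ are simply connected, by the maximum principle. So each component of $O_W$ is a plane domain with at most $e$ boundary components. By the Riemann–Hurwitz formula, it contains at most $2e-2$ critical points.

*Step 3: removing the branch points and the extra sheets.* Apply Lemma 2.1(1) to a basic neighborhood $O_\varepsilon\subset O_W$ of $x$. For each $F\in H^\infty(O_W)$ we get $f\in H^\infty(\Omega)$ with
$$\|f\|\le C\|F\|,\qquad|F-f|\le C\varepsilon'\|F\|\ \text{ on }O_{\varepsilon'}\quad(0<\varepsilon'\le\varepsilon/2).\tag{5.2}$$
In particular, $F$ has a limit at $x$.

Fix $\varepsilon'$ with $C\varepsilon'\le1/2$. Apply (5.2) to locally constant functions and iterate. This shows that a subset of $O_{\varepsilon'}$ meeting each component of $O_W$ at most once is interpolating. The critical points in $O_{\varepsilon'}$ form finitely many such sets. As $x$ is trivial, it is not in their closure.

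After shrinking $W$, the set $O_W$ therefore contains no critical points. Each of its components is then mapped biholomorphically onto a component of $W$.

Over each component of $W$, number the components of $O_W$ by distinct integers between $1$ and $e$. This defines a bounded, locally constant function on $O_W$. It has a limit at $x$, so it is constant near $x$. After shrinking $W$ again, $\psi$ is injective on $O_W$.

In the same way, the indicator of $\psi(O_W)$ is locally constant on $W$, and hence constant near $y$. The constant is $1$, because $y$ is in the closure of $\psi(O_W)$. Thus $\psi:O_W\to W$ is bijective for all sufficiently small $W$. ∎

## 6. The proofs of Theorem 1.2 and Corollary 1.3

Assume the hypotheses of Theorem 1.2, and let $K$ be the set of endpoints of the arcs. At each point of $K$ we shall use a decomposition whose factors are bounded but may be discontinuous at one point. Continuity is then restored by a slowly vanishing weight.

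Let $D$ be $\Omega$ or $\mathbb D$, and let $N$ be a neighborhood in $\overline D$ of a point $\zeta\in\partial D$. Denote by $\mathcal B_\zeta(N)$ the space of bounded continuous functions on $N\setminus\{\zeta\}$ that are analytic in the interior. Vitushkin's localization operator gives a bounded linear map $h\mapsto h^\sharp$ from $\mathcal B_\zeta(N)$ to $\mathcal B_\zeta(\overline D)$ with
$$|h(z)-h^\sharp(z)|\le C\|h\|\,|z-\zeta|\quad\text{near }\zeta.\tag{6.1}$$
Explicitly, let $\kappa$ be a smooth cutoff with small support, equal to $1$ near $\zeta$. Let $v$ be the Cauchy transform solving $\bar\partial v=1_Dh\,\bar\partial\kappa$, and put $h^\sharp=\kappa h-v+v(\zeta)$.

We also use the functions
$$s_t(w)=\frac{1-w}{1-w+t},\qquad t>0.$$
They vanish at $1$ and are bounded by $1$ on $\overline{\mathbb D}$. As $t\to0$, they tend to $1$ uniformly on compact subsets of $\overline{\mathbb D}\setminus\{1\}$.

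**Lemma 6.1.** *Let $X\subset\mathbb D\cup\{1\}$ be compact and let $\epsilon>0$. There is a linear map $\beta\mapsto\tilde\beta$ from $H^\infty(\mathbb D)$ to $\mathcal B_1(\overline{\mathbb D})$, of norm at most $8$, such that $|\tilde\beta-\beta|\le16\epsilon\|\beta\|$ on $X\setminus\{1\}$.*

*Proof.* Put $e_0=s_1$ and $e_l=s_{2^{-l}}-s_{2^{1-l}}$ for $l\ge1$. On $\overline{\mathbb D}\setminus\{1\}$ we have $\sum e_l=1$ and
$$|e_l(w)|\le2\min\big\{2^l|1-w|,\ 2^{-l}|1-w|^{-1}\big\}.$$
Hence $\sum|e_l|\le8$, with locally uniform convergence.

Choose $r_l<1$ so that $|\beta(r_lw)-\beta(w)|\le\epsilon\|\beta\|$ for all $\beta$ and all $w\in X$ with $2^l|1-w|\ge\epsilon$. Set $\tilde\beta(w)=\sum e_l(w)\beta(r_lw)$. The indices with $2^l|1-w|<\epsilon$ contribute at most $4\epsilon$ to $\sum|e_l(w)|$, and the estimate follows. ∎

For the next two lemmas, fix $\zeta\in K$. Let $\psi_1,\psi_2$ be the components of $\Phi$ attached to the two arcs ending at $\zeta$. Put $\mathcal I=\{k:|\varphi_k(\zeta)|=1\}$, and rotate the coordinates so that $\varphi_k(\zeta)=1$ for $k\in\mathcal I$.

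**Lemma 6.2.** *There are an arbitrarily small compact neighborhood $N$ of $\zeta$ in $\overline\Omega$, a compact set $\Sigma\subset N\cap(\Omega\cup\{\zeta\})$ and bounded linear operators $H_1,H_2:\mathcal B_\zeta(N)\to\mathcal B_1(\overline{\mathbb D})$ with the following properties. We have $\psi_j\ne1$ on $N\setminus\{\zeta\}$, and*
$$\Big|h(z)-\sum_{j=1}^2(H_jh)(\psi_j(z))\Big|\le C\sup_{\Sigma\setminus\{\zeta\}}|h|+o(1)\|h\|\qquad(z\to\zeta),$$
*uniformly in $h$.*

*Proof.* Take a disc about $\zeta$ so small that the hypothesis of Theorem 1.2 applies in it and $\psi_j\ne-1$ there. In this disc $\psi_j=1$ only at $\zeta$. Identify its intersection with $\Omega$ with the upper half-plane, by a conformal coordinate $\lambda$ with $\lambda(\zeta)=0$. Arrange that $\psi_1$ is unimodular on $[0,1]$ and $\psi_2$ on $[-1,0]$. Put
$$N=\{|\lambda|\le\tfrac1{10},\ \operatorname{Im}\lambda\ge0\},\qquad\Lambda_1=\{\lambda\in N:0\le\arg\lambda\le\pi/8\}\cup\{0\}.$$

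The function $\Psi=i(1-\psi_1)/(1+\psi_1)$ has positive imaginary part and is real on $(0,1)$. Its Nevanlinna representation gives $b\ge0$ and a positive measure $\nu$ on $\mathbb R\setminus(0,1)$ such that
$$\Psi'(\lambda)=b+\int\frac{d\nu(t)}{(t-\lambda)^2},\qquad\frac{\operatorname{Im}\Psi(\lambda)}{\operatorname{Im}\lambda}=b+\int\frac{d\nu(t)}{|t-\lambda|^2}.$$
For $\lambda\in\Lambda_1\setminus\{0\}$ and $t\notin(0,1)$ we have $|\arg(t-\lambda)^2|\le\pi/4$. Hence
$$\operatorname{Re}\Psi'(\lambda)\ge2^{-1/2}\Big(b+\int\frac{d\nu(t)}{|t-\lambda|^2}\Big)>0.$$
Since $\Lambda_1$ is convex, $\psi_1$ is injective on it. Moreover, $|\lambda\psi_1'(\lambda)|\ge c(1-|\psi_1(\lambda)|)$ there.

Let $0\le\chi_1\le1$ be a smooth function of $\arg\lambda$, equal to $1$ on $[0,\pi/20]$ and to $0$ on $[\pi/10,\pi]$. Put $F_1=(\chi_1h)\circ(\psi_1|\Lambda_1)^{-1}$, extended by zero off $\psi_1(\Lambda_1)$. Let $N'$ be a neighborhood of $1$ in $\overline{\mathbb D}$ that misses the image of the circular side of $\Lambda_1$. By reflection, $\psi_1$ is a local homeomorphism into $\overline{\mathbb D}$ at the points of $(0,1)$. So $F_1$ is continuous on $N'\setminus\{1\}$.

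In $N'$, the function $\bar\partial F_1$ is supported on $\psi_1(V)$, where $V=\{\lambda\in N:\pi/20\le\arg\lambda\le\pi/10\}$. It satisfies
$$(1-|w|)\,|\bar\partial F_1(w)|\le C\sup_V|h|.$$
The pair $([0,1/10],\psi_1)$ is a chart whose harmonic measure is bounded below on $V$. By (M3) and Theorem 1.5(1), the closure of $\psi_1(V)$ contains no trivial point. Both parts of Lemma 3.1 therefore apply, and we define
$$H_1h=\big(F_1-S(1_{N'}\bar\partial F_1)\big)^\sharp.$$
Near $1$ this differs from $F_1$ by at most $C\sup_V|h|+o(1)\|h\|$. Define $\Lambda_2,\chi_2,F_2,H_2$ symmetrically.

Let $\Sigma$ be the union of the closed sector $\{\lambda\in N:\pi/20\le\arg\lambda\le19\pi/20\}$ and the two compact sets
$$\big\{\lambda\in\Lambda_j:\psi_j(\lambda)\in\psi_j\big(\overline{N\setminus\Lambda_j}\big)\big\},\qquad j=1,2.$$
By the hypothesis of Theorem 1.2, $\Sigma$ meets $\partial\Omega$ only at $\zeta$.

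On $\Lambda_j$ we have $F_j\circ\psi_j=\chi_jh$. On $N\setminus\Lambda_j$ we have $\chi_j=0$ and $|F_j\circ\psi_j|\le\sup_{\Sigma\setminus\{\zeta\}}|h|$. Finally, $\chi_1+\chi_2=1$ off $\Sigma$. These three facts give the estimate. ∎

**Lemma 6.3.** *Let $\phi\ge0$ be continuous on $N$ with $\phi(\zeta)=0$, and let $\epsilon>0$. There is $p\in A(\overline{\mathbb D})$ with $p(1)=0$ such that the functions*
$$q=\big((p\circ\psi_1)(p\circ\psi_2)\big)^{|\mathcal I|},\qquad q^*=\prod_{k\in\mathcal I}(p\circ\varphi_k)^2$$
*have the following properties. On $N\setminus\{\zeta\}$ we have $q\ne0$, $\phi=O(|q|)$ and $|q^*|\le2|q|$. On $\Sigma\setminus\{\zeta\}$ we have $|q^*/q-1|\le\epsilon$.*

*Proof.* Fix a small $\eta>0$. We choose relatively open sets $N=N_0\supset N_1\supset\cdots$ shrinking to $\zeta$, and numbers $t_l>0$, in the order $N_1,t_1,N_2,t_2,\dots$. For $l\ge1$ and $k\in\mathcal I$ we require:

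- $\phi\le4^{-nl}$ and $|s_{t_i}\circ\varphi_k|\le\eta(1-\eta)^l$ on $N_l$, for all $i<l$;
- $|s_{t_l}\circ\varphi_k-1|\le\eta$ on $\Sigma\setminus N_l$, and $|s_{t_l}\circ\psi_j-1|\le\eta$ on $N\setminus N_l$.

Put $p=\sum_{i\ge1}\eta(1-\eta)^{i-1}s_{t_i}$, and let $z\in N_l\setminus N_{l+1}$. The terms with $i\le l$ contribute at most $3\eta(1-\eta)^l$ to $p(\varphi_k(z))$. The remaining coefficients sum to $(1-\eta)^l$.

So $(1-\eta)^{-l}p(\varphi_k(z))$ has modulus at most $1+3\eta$. It is within $4\eta$ of $1$ if $z\in\Sigma$ or if $\varphi_k\in\{\psi_1,\psi_2\}$. All the assertions follow when $\eta$ is small. ∎

*Proof of Theorem 1.2.* Suppose first that $\mathcal A_\Phi=A(\overline\Omega)$. Let $\mathcal S_L$ be the set of sums of $L$ products $\prod_kg_k\circ\varphi_k$ with $\|g_k\|_\infty\le L$. It is closed under pointwise limits. By Baire's theorem and a translation and dilation, some $\mathcal S_L$ contains the unit ball of $A(\overline\Omega)$. Every element of $H^\infty(\Omega)$ is the pointwise limit of a bounded sequence in $A(\overline\Omega)$. Hence $\mathcal H_\Phi=H^\infty(\Omega)$.

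Conversely, suppose that $\mathcal H_\Phi=H^\infty(\Omega)$. Then $\Phi'\ne0$ in $\Omega$. Let $f_0\in A(\overline\Omega)$. For each $\zeta\in\overline\Omega$, choose a polynomial $b_\zeta$ in $\varphi_1,\dots,\varphi_n$ that equals $1$ at $\zeta$ and vanishes on $K\setminus\{\zeta\}$. Subtracting a combination of these, we may assume that $f_0|_K=0$.

For each $\zeta\in K$ apply Lemmas 6.2 and 6.3, with disjoint neighborhoods $N_\zeta$, with $\phi=|f_0|+|\Phi-\Phi(\zeta)|$, and with a small $\epsilon$ fixed below. Call the resulting function $q_\zeta$. Put $\varpi=|q_\zeta|$ on $N_\zeta$ and $\varpi=1$ elsewhere, and let
$$Y=\Big\{f\in A(\overline\Omega):\|f\|_Y=\sup_{\overline\Omega\setminus K}|f|/\varpi<\infty\Big\}.$$
This is a Banach module over $A(\overline\Omega)$. It contains $f_0$ and all polynomials in $\Phi$ that vanish on $K$.

Let $\mathcal J$ be the right ideal of operators in $\mathcal L(Y)$ whose range lies in $\mathcal A_\Phi$. It suffices to show that $\mathcal J$ contains the identity $I$.

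**Claim.** *For each $\zeta\in\partial\Omega$ there are $T\in\mathcal J$ and a neighborhood of $\zeta$ in $\overline\Omega$ on which $|f-Tf|\le\frac12\|f\|_Y\varpi$ for all $f\in Y$.*

Assume the claim, and suppose that $I\notin\mathcal J$. Apply Lemma 2.2 with $R=\mathcal A_\Phi$. It gives $\mathcal J'$ and a point $\zeta\in\overline\Omega$ such that the closed ideal $\mathfrak a=\{a\in A(\overline\Omega):M_a\in\mathcal J'\}$ contains every $\varphi_k-\varphi_k(\zeta)$.

If $\zeta\in\Omega$, the functions $(\varphi_k-\varphi_k(\zeta))/(z-\zeta)$ have no common zero in $\overline\Omega$. Hence $z-\zeta\in\mathfrak a$. The formula $f=f(\zeta)b_\zeta+(z-\zeta)Gf$ defines an operator $G\in\mathcal L(Y)$. It shows that $I\in\mathcal J'$, a contradiction.

If $\zeta\in\partial\Omega$, then $\mathfrak a$ contains every function vanishing at $\zeta$. To see this, assume after a rotation that $\varphi_k(\zeta)=1$, and let $F=\{\varphi_k=1\}$. This is a compact null subset of $\partial\Omega$, so polynomials are dense in $C(F)$.

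Let a measure $\nu$ on $\overline\Omega$ annihilate $\mathfrak a$. Since $s_t\circ\varphi_k\in\mathfrak a$, letting $t\to0$ shows that $\nu|_{\overline\Omega\setminus F}$ annihilates $A(\overline\Omega)$. Hence $\nu|_F$ annihilates $\mathfrak a$, and so $(\varphi_l-\varphi_l(\zeta))\,\nu|_F=0$ for every $l$. By injectivity of $\Phi$, $\nu|_F$ is a point mass at $\zeta$. The assertion about $\mathfrak a$ now follows from the Hahn–Banach theorem.

Take $T$ from the claim, and let $e\in A(\overline\Omega)$ peak at $\zeta$. For large $l$ we have $\|M_{e^l}(I-T)\|<1$. Thus
$$I-M_{e^l}(I-T)=T+M_{1-e^l}(I-T)$$
is an invertible element of $\mathcal J'$, again a contradiction. ∎

*Proof of the Claim.* If $\zeta\notin K$, the component $\psi$ attached to its arc extends conformally across $\zeta$. Then $(f\circ\psi^{-1})^\sharp\in A(\overline{\mathbb D})$. By (6.1), we can take $Tf=b_\zeta\cdot(f\circ\psi^{-1})^\sharp\circ\psi$.

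Let $\zeta\in K$, and write $q=q_\zeta$, $N=N_\zeta$. The constants $C$ below are independent of $f$ and $\epsilon$. Put $h=(f/q)^\sharp$, so that $\|h\|\le C\|f\|_Y$. By Theorem 1.1(v),
$$h=\sum_i\prod_k\beta_{ik}\circ\varphi_k.$$
The sum has a fixed finite length. In each product, one factor depends linearly and boundedly on $h$, and the others are fixed.

For $k\in\mathcal I$, let $\tilde\beta_{ik}$ be given by Lemma 6.1 with $X=\varphi_k(\Sigma)$. For $k\notin\mathcal I$, the set $\varphi_k(\Sigma)$ is compact in $\mathbb D$, and the same estimates hold for $\tilde\beta_{ik}(w)=\beta_{ik}(rw)$ with $r$ close to $1$. Set
$$U=\sum_i\prod_k\tilde\beta_{ik}\circ\varphi_k.$$

Since $p\,\mathcal B_1(\overline{\mathbb D})\subset A(\overline{\mathbb D})$, we have $q^*U\in\mathcal A_\Phi$. By Lemmas 6.1 and 6.3, the function $h_1=h-q^*U/q$ belongs to $\mathcal B_\zeta(N)$ and satisfies
$$\|h_1\|\le C\|f\|_Y,\qquad\sup_{\Sigma\setminus\{\zeta\}}|h_1|\le C\epsilon\|f\|_Y.$$
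Define
$$T_0f=q^*U+q\sum_{j=1}^2(H_jh_1)\circ\psi_j.$$
This belongs to $\mathcal A_\Phi$, because $q$ contains the factors $p\circ\psi_j$. It is linear in $f$, and it is bounded by $C\|f\|_Y$ on $\overline\Omega$ and by $C\|f\|_Y|q|$ on $N$. Therefore $T=M_{b_\zeta}T_0$ belongs to $\mathcal J$.

On $N\setminus\{\zeta\}$,
$$\frac{f-T_0f}q=\Big(\frac fq-h\Big)+\Big(h_1-\sum_j(H_jh_1)\circ\psi_j\Big).$$
By (6.1) and Lemma 6.2, the modulus of the right-hand side is at most $(C\epsilon+o(1))\|f\|_Y$ as $z\to\zeta$. Since $b_\zeta(\zeta)=1$, the claim holds if $\epsilon$ was chosen with $C\epsilon<1/4$. ∎

*Proof of Corollary 1.3.* Write each $J_k$ as a finite union of compact sets on which $\varphi_k$ is injective. This gives an atlas $(E_j,\psi_j)$. We verify (1.1) with $a_i=\varphi_i$.

If it fails, there are an index $j$ and convergent sequences $z_l\ne w_l$ with
$$\psi_j(z_l)=\psi_j(w_l),\qquad u_j(z_l)\ge\tfrac1{2m},\qquad|\Phi(z_l)-\Phi(w_l)|=o(d(z_l,w_l)).$$
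As $\Phi$ is injective on $\overline\Omega$, the two sequences have the same limit $\zeta$. If $\zeta\in\Omega$, then $\Phi'(\zeta)=0$, which is excluded. If $\zeta\in\partial\Omega$, the lower bound on $u_j(z_l)$ forces $\zeta\in E_j$. This contradicts the injectivity of $\psi_j$ near $\zeta$.

Theorem 1.1 now gives the first assertion, and Theorem 1.2 gives the second. ∎

## 7. An example

We construct a continuous injective map $\Phi$, with $\Phi'\ne0$, that satisfies (a), (b) and (f) but for which both equalities fail. We work in the upper half-plane, identified with $\mathbb D$ by $\kappa(z)=(z-i)/(z+i)$. Put
$$G(z)=\int_1^2\frac{z\,(t-1)(2-t)}{z+t}\,dt,\qquad F(z)=\frac z{(1+\sqrt z)^2}+\sum_{j\ge1}2^{-j}G(2^{j^2}z).$$
The function $F$ is continuous on the closed half-plane, including $\infty$. It is real and strictly increasing on $[0,\infty]$, and its imaginary part is positive everywhere else. Let
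$$\varphi_1=\kappa\circ F,\qquad\varphi_2(z)=\kappa\big(-\overline{F(-\bar z)}\big),\qquad\varphi_3=\kappa/2.$$
Conditions (a), (b) and (f) hold with $J_1=[0,\infty]$, $J_2=[-\infty,0]$ and $J_3=\emptyset$. The third coordinate makes $\Phi$ injective and $\Phi'$ zero-free.

There are $\alpha,\beta>0$ with $G'(0)=\alpha$ and $G'(z)\sim\beta z^{-2}$ at infinity. Put
$$A_j=\alpha2^{j^2-j},\qquad B_j=\beta2^{-(j+1)^2-j-1},\qquad r_j=(B_j/A_j)^{1/2}\asymp2^{-j^2-j}.$$
At $z=ir_j$, the terms with indices $j$ and $j+1$ contribute $A_j(1+o(1))$ and $-A_j(1+o(1))$ to $F'$. All other terms together contribute $o(A_j)$. On the other hand, the $j$th term alone gives $\operatorname{Im}F(ir_j)\ge(1-o(1))A_jr_j$.

So the hyperbolic derivative of $\varphi_1$ tends to zero along the interpolating sequence $(ir_j)$. The same holds for $\varphi_2$ by symmetry, and clearly for $\varphi_3$. By the Schwarz–Pick lemma, $r_j\,a'(ir_j)\to0$ for every $a\in\mathcal H_\Phi$.

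Thus condition (iii) of Theorem 1.1 fails, and $\mathcal H_\Phi\ne H^\infty(\mathbb D)$. By Theorem 1.2, also $\mathcal A_\Phi\ne A(\overline{\mathbb D})$.
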